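\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem{open}{Open Problem}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\ptm}{\mathcal{P}}
\newcommand{\lh}{\mathsf{lh}}
\newcommand{\cat}{{}^\frown}
\newcommand{\bfni}[1]{\medskip\noindent\textbf{#1}}

\title{Precipitous Ideals from Welch Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foreman, Magidor and Zeman proved that if $\kappa$ is inaccessible,
$2^\kappa=\kappa^+$ and Player~II wins the Welch game of length $\omega+1$,
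then $\kappa$ carries a normal precipitous ideal. We give a short proof which
uses no auxiliary filter games, elementary substructures, ultrapowers or
diagonal intersections. The same argument gives their ideals with closed dense
trees. For that theorem the hypothesis $2^\kappa=\kappa^+$ can be dropped if
one excludes $2^\kappa$-saturated ideals in place of $\kappa^+$-saturated ones.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Keisler and Tarski \cite{KT} characterized the weakly compact cardinals among
the inaccessibles by an extension property: every $\kappa$-complete filter on a
$\kappa$-complete algebra of $\kappa$ many subsets of $\kappa$ extends to a
$\kappa$-complete ultrafilter on that algebra. A measure on $\kappa$ supplies
ultrafilters for all such algebras at once. The filter games of Holy and
Schlicht \cite{HS} and of Nielsen and Welch \cite{NW} interpolate between the
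two notions by asking how long one can go on extending. We consider the version
studied by Foreman, Magidor and Zeman in \cite{FMZ}.

\bfni{Welch games.}
Throughout, $\kappa$ is an inaccessible cardinal. A \emph{$\kappa$-algebra} is
a $\kappa$-complete subalgebra of $\ptm(\kappa)$ of size $\kappa$ containing
all singletons. As $\kappa^{<\kappa}=\kappa$, any $\kappa$ subsets of $\kappa$
lie in a single $\kappa$-algebra. The \emph{Welch game} $\mcG^W_\gamma$ has a
round for each $i<\gamma$:
\begin{center}
\begin{tabular}{c||c|c|c|c|c}
I  & $\mcA_0$ & $\mcA_1$ & \dots & $\mcA_i$ & \dots\\ \hline
II & $U_0$    & $U_1$    & \dots & $U_i$    & \dots
\end{tabular}
\end{center}
In round $i$, Player~I names a $\kappa$-algebra $\mcA_i$ including the earlier
ones, and Player~II answers with a uniform $\kappa$-complete ultrafilter $U_i$
on $\mcA_i$ including her earlier answers.

\bfni{The winning condition.}
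Player~II wins $\mcG^W_\gamma$ if she has an answer in every round. The game
$\mcG^*_\omega$ is played like $\mcG^W_\omega$, but to win it she also needs
$\bigcup_nU_n$ to extend to a uniform $\kappa$-complete ultrafilter on the
$\kappa$-algebra generated by $\bigcup_n\mcA_n$. A winning strategy in
$\mcG^W_\delta$ with $\delta\ge\omega+1$ gives one in $\mcG^*_\omega$, since
Player~I could name this algebra in round $\omega$.

\medskip

Welch asked whether such strategies yield precipitous ideals. The main result
of \cite{FMZ} says that they do.

\begin{theorem*}[Foreman--Magidor--Zeman]
Suppose $\kappa$ is inaccessible, $2^\kappa=\kappa^+$ and Player~II has a
winning strategy in $\mcG^W_{\omega+1}$. Then $\kappa$ carries a uniform normal
precipitous ideal.
\end{theorem*}

We derive this, together with its refinements in \cite{FMZ}, from the following
theorem, which makes no assumption about the value of $2^\kappa$.

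\begin{theorem}\label{t1}
Let $\gamma\le\kappa$ be an infinite regular cardinal. Suppose that Player~II
has a winning strategy in $\mcG^*_\omega$ if $\gamma=\omega$, and in
$\mcG^W_\gamma$ if $\gamma>\omega$. Suppose also that no uniform normal ideal
on $\kappa$ is $2^\kappa$-saturated. Then there are a uniform normal
precipitous ideal $\mcI$ on $\kappa$ and a set $D\subseteq\mcI^+$ such that:
\begin{enumerate}
\item the relations $\subseteq$, $\subseteq^*$ and $\subseteq_\mcI$ coincide on
$D$ and make it a downward growing tree of height $\gamma$,
\item every decreasing sequence in $D$ of length less than $\gamma$ has a lower
bound in $D$,
\item $D$ is dense in $\ptm(\kappa)/\mcI$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c1}
Assume $2^\kappa=\kappa^+$.
\begin{itemize}
\item[(a)] If Player~II has a winning strategy in $\mcG^*_\omega$, or in
$\mcG^W_\delta$ for some $\delta\ge\omega+1$, then $\kappa$ carries a uniform
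normal precipitous ideal.
\item[(b)] If $\kappa$ carries no uniform $\kappa$-complete
$\kappa^+$-saturated ideal, $\gamma<\kappa^+$ is regular and uncountable, and
Player~II has a winning strategy in $\mcG^W_\gamma$, then there are $\mcI$ and
$D$ as in Theorem~\ref{t1}.
\end{itemize}
\end{corollary}

Part (a) contains the main result and Theorem~1.1 of \cite{FMZ}, and part (b)
contains Theorem~1.2 there. We do not revisit the consistency results in the
second half of that paper.

\bfni{What is different here?}
The proof in \cite{FMZ} moves the strategy through three further games, all
defined from an internally approachable chain of models. In the first, Player~I
plays ordinals. In the second, Player~II plays normal ultrafilters, which are
found by comparing ultrapowers. In the third, she plays sets that generate
these ultrafilters. A tree of such sets is then used to define one more
strategy, and the ideal is read off from that strategy. Benhamou and Gitman
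\cite{BG}, working on $\ptm_\kappa(\lambda)$, showed that the game with sets is
not needed for precipitousness. They build a tree of ultrafilters on models and
a strategy from that tree, and their ideal is normal when the game is played
with normal ultrafilters. To obtain dense trees of \emph{sets} in that setting,
Benhamou and Weltsch \cite{BW} return to a game with sets.

We keep the given strategy throughout. Two observations make this possible.
\begin{itemize}
\item Normality requires only one function $f:\kappa\to\kappa$. If $f$ is
chosen minimal, then projecting along $f$ normalizes all later positions
simultaneously (Section~\ref{s.positions}).
\item No set has to generate an ultrafilter. We use the members of antichains
as labels for positions. In the resulting ideal each label is automatically
below every set in the filter of its position, so the labels themselves form
the dense tree (Section~\ref{s.tree}).
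\end{itemize}

Hopeless ideals, the division into a saturated and a non-saturated case, and
the idea of thinning the positions to a tree by means of antichains are all
from \cite{FMZ}. Bypassing the game with sets is due to \cite{BG}. The minimal
function is the classical device for normalizing a measure or a saturated ideal
(see \cite{So}); the descending sequence argument behind it also bounds the
number of ``drops'' in \cite[Section~4]{FMZ}. Related constructions of normal
precipitous ideals from trees of filters appear in work of Gitik \cite{Gi} and
of Ferber and Gitik \cite{FG}.

\bfni{What is assumed?}
We quote two textbook facts, both also used in \cite{FMZ}. Let $\mcI$ be a
uniform $\kappa$-complete ideal on $\kappa$. In the \emph{ideal game} for
$\mcI$, Players I and II take turns choosing $\mcI$-positive sets
$A_0\supseteq B_0\supseteq A_1\supseteq B_1\supseteq\cdots$, and II wins if
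$\bigcap_nA_n\neq\varnothing$.

\begin{theorem*}[{Galvin--Jech--Magidor \cite{GJM}; see \cite[Lemma~22.21]{Je}}]
$\mcI$ is precipitous exactly when Player~I has no winning strategy in the
ideal game for $\mcI$.
\end{theorem*}

\begin{theorem*}[{Solovay \cite{So}; see \cite[Lemma~22.22]{Je}}]
If $\mcI$ is $\kappa^+$-saturated, then $\mcI$ is precipitous.
\end{theorem*}

\bfni{Basic definitions and notation.}
Ideals and filters are proper. An ideal on $\kappa$ is \emph{uniform} if it
contains the bounded sets, and a filter is uniform if it contains their
complements. The sets outside an ideal $\mcI$ are \emph{positive} and form
$\mcI^+$. The ideal is \emph{normal} if every regressive function on a positive
set is constant on a positive set; uniform normal ideals are $\kappa$-complete.
An \emph{antichain} is a family of positive sets whose pairwise intersections
lie in $\mcI$, and $\mcI$ is \emph{$\lambda$-saturated} if there is no
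antichain of size $\lambda$. We write $X\subseteq_\mcI Y$ if
$X\smallsetminus Y\in\mcI$, and $X\subseteq^*Y$ if $X\smallsetminus Y$ is
bounded. A filter \emph{decides} $X\subseteq\kappa$ if it contains $X$ or
$\kappa\smallsetminus X$, and it decides a family if it decides each member.
The \emph{fibers} of $h:\kappa\to\kappa$ are the sets $h^{-1}\{\alpha\}$ for
$\alpha<\kappa$.


\section{Positions and Filters}\label{s.positions}

Fix $\gamma$ and a winning strategy $\mcS$ as in Theorem~\ref{t1}. The next
proposition is the only place where $\mcS$ is used.

\begin{proposition}\label{p.filters}
There are a non-empty partial ordering $P$ and uniform $\kappa$-complete
filters $F_p$ on $\kappa$, for $p\in P$, such that $F_p\subseteq F_q$ whenever
$p\le q$, and the following hold.
\begin{itemize}
\item[(F1)] Every increasing sequence in $P$ of length less than $\gamma$ has
an upper bound.
\item[(F2)] If $p\in P$ and $\mcX\in[\ptm(\kappa)]^{\le\kappa}$, then $F_q$
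decides $\mcX$ for some $q\ge p$ in $P$.
\item[(F3)] If $p_0\le p_1\le\cdots$ and $X_n\in F_{p_n}$ for all $n<\omega$,
then $\bigcap_nX_n\neq\varnothing$.
\item[(F4)] If $h:\kappa\to\kappa$ is regressive on a set in $F_p$ and $F_p$
decides every fiber of $h$, then some fiber of $h$ belongs to $F_p$.
\end{itemize}
\end{proposition}

\begin{proof}
A \emph{position} is a partial play according to $\mcS$ whose number of rounds
is a successor ordinal below $\gamma$. Write $p\le q$ if $q$ extends $p$, and
let $E_p$ be the filter on $\kappa$ generated by the last move of Player~II in
$p$. These filters are uniform and $\kappa$-complete, and they increase with
$p$.

We first check (F1)--(F3) for the positions and the filters $E_p$. The algebras
in a partial play of length less than $\gamma$ contain at most $\kappa$ sets in
all. So Player~I can continue with an algebra including any given
$\mcX\in[\ptm(\kappa)]^{\le\kappa}$, and $\mcS$ has an answer. This gives (F2)
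and, as $\gamma$ is regular, (F1). In (F3), if the $p_n$ have an upper bound
$q$ then $\bigcap_nX_n\in E_q$. If they have none, then $\gamma=\omega$ and
their union is a complete run of $\mcG^*_\omega$. Each $X_n$ then includes a
member of the $\kappa$-complete ultrafilter given by the winning condition, so
again $\bigcap_nX_n\neq\varnothing$.

Call $g:\kappa\to\kappa$ \emph{non-constant at $p$} if the complement of every
fiber of $g$ is in $E_p$. The identity is non-constant at every position. We
claim that there are a position $p^*$ and a function $f$, non-constant at
$p^*$, such that
\begin{equation}\label{e.minimal}
\text{if $q\ge p^*$ and $g$ is non-constant at $q$, then }
\{\xi\mid g(\xi)<f(\xi)\}\notin E_q.
\end{equation}
If not, we can recursively choose $p_0\le p_1\le\cdots$ and functions $f_n$,
non-constant at $p_n$, with
$\{\xi\mid f_{n+1}(\xi)<f_n(\xi)\}\in E_{p_{n+1}}$. By (F3) some $\xi$ lies in
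all these sets, and then $f_0(\xi)>f_1(\xi)>\cdots$, which is impossible.

Let $P$ be the set of positions $p\ge p^*$, and put
\[
F_p=\{X\subseteq\kappa\mid f^{-1}[X]\in E_p\}.
\]
This is a $\kappa$-complete filter. It contains the complement of every
singleton, so it is uniform. Clause (F1) is inherited by $P$, and (F2) and (F3)
follow by taking preimages under $f$. If (F4) failed for $h$ and $p$, then
$h\circ f$ would be non-constant at $p$ and smaller than $f$ on a set in $E_p$,
contrary to (\ref{e.minimal}).
\end{proof}


\section{Hopeless Ideals}\label{s.hopeless}

Fix $P$ and $\langle F_p\mid p\in P\rangle$ as in Proposition~\ref{p.filters}.
We attach ideals to sets of positions rather than to strategies.

\begin{definition}
A non-empty set $Q\subseteq P$ is \emph{full} if (F2) holds with $Q$ in place
of $P$. Its \emph{hopeless ideal} is
\[
\mcI(Q)=\{X\subseteq\kappa\mid X\notin F_q\text{ for all }q\in Q\}.
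\]
\end{definition}

Thus the positive sets are the members of $\bigcup_{q\in Q}F_q$. By (F2), every
non-empty upward closed subset of $P$ is full.

\begin{proposition}\label{p.ideal}
If $Q$ is full, then $\mcI(Q)$ is a uniform, $\kappa$-complete, normal ideal.
\end{proposition}

\begin{proof}
Clearly $\mcI(Q)$ is closed under subsets, contains the bounded sets and does
not contain $\kappa$. Let $X\in F_p$ with $p\in Q$. If $X$ is the union of
fewer than $\kappa$ sets, take $q\ge p$ in $Q$ such that $F_q$ decides them
all. By $\kappa$-completeness one of them is in $F_q$, and so is positive. If
$h:\kappa\to\kappa$ is regressive on $X$, take $q\ge p$ in $Q$ such that $F_q$
decides its fibers. By (F4) some $X\cap h^{-1}\{\alpha\}$ is in $F_q$, and so
is positive.
\end{proof}


\section{The Tree}\label{s.tree}

Let $\lambda=2^\kappa$, and let $T$ be the set of all $t\in{}^{<\gamma}\lambda$
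of successor length, ordered by extension. This is a tree of height $\gamma$:
its $i$-th level consists of the sequences of length $i+1$. We copy $T$ into
$P$ and give each node a label $Z_t$, chosen so that a filter in the copy
contains $Z_t$ only if its node extends $t$.

\begin{proposition}\label{p.tree}
Assume that no uniform normal ideal on $\kappa$ is $\lambda$-saturated. Then
there are $p_t\in P$ and $Z_t\subseteq\kappa$, for $t\in T$, with the following
properties, where $F_t$ abbreviates $F_{p_t}$.
\begin{itemize}
\item[(a)] If $t\subseteq s$, then $p_t\le p_s$ and $Z_s\subseteq Z_t$.
\item[(b)] If $t\in T$ and $\mcX\in[\ptm(\kappa)]^{\le\kappa}$, then $F_s$
decides $\mcX$ for some $s\supseteq t$ in $T$.
\item[(c)] For $s,t\in T$, we have $Z_t\in F_s$ if and only if $t\subseteq s$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\lambda^\kappa=\lambda$, we can list $[\ptm(\kappa)]^{\le\kappa}$ as
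$\langle\mcX_\alpha\mid\alpha<\lambda\rangle$. We proceed by recursion on
length, maintaining (a) and $Z_t\in F_t$. Suppose $u\in{}^{<\gamma}\lambda$ and
all initial segments of $u$ that lie in $T$ have been dealt with, including $u$
itself if $u\in T$. Let
\[
Q_u=\{q\in P\mid q\ge p_t\text{ for all $t\in T$ with }t\subseteq u\}.
\]
This set is upward closed, and it is non-empty by (F1). By
Proposition~\ref{p.ideal} and our assumption, $\mcI(Q_u)$ has an antichain
$\langle Z_{u\cat\alpha}\mid\alpha<\lambda\rangle$. The intersection of the
fewer than $\kappa$ sets $Z_t$ with $t\subseteq u$ belongs to $F_q$ for every
$q\in Q_u$, so we may shrink each $Z_{u\cat\alpha}$ to a subset of this
intersection. For each $\alpha$ choose $p_{u\cat\alpha}\in Q_u$ whose filter
contains $Z_{u\cat\alpha}$. By (F2) we may choose it so that its filter also
decides $\mcX_\alpha$. This completes the recursion, and gives (a), (b) and the
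``if'' part of (c).

For the ``only if'' part, suppose $Z_t\in F_s$ but $t\not\subseteq s$. We may
assume that $s$ and $t$ are incomparable: if $s\subsetneq t$, replace $s$ by
$s\cat\beta$ for some $\beta\neq t(\lh(s))$. So there are $u$ and
$\alpha\neq\beta$ with $u\cat\alpha\subseteq t$ and $u\cat\beta\subseteq s$.
Then $F_s$ contains both $Z_{u\cat\alpha}\supseteq Z_t$ and $Z_{u\cat\beta}$.
As $p_s\in Q_u$, the intersection of these two sets is $\mcI(Q_u)$-positive.
But they are distinct members of an antichain, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Take $p_t$ and $Z_t$ from Proposition~\ref{p.tree}, and put
\[
\mcI=\mcI(\{p_t\mid t\in T\}),\qquad D=\{Z_t\mid t\in T\}.
\]
By (a) and (b) the set $\{p_t\mid t\in T\}$ is full, so $\mcI$ is a uniform,
$\kappa$-complete, normal ideal. By (c), $D\subseteq\mcI^+$.

\smallskip
\emph{Precipitousness.} We give a winning strategy for Player~II in the ideal
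game. When Player~I plays $A_n$, she picks $t_n\in T$ with $A_n\in F_{t_n}$ and
answers
\[
B_n=A_n\cap Z_{t_n}.
\]
This set is in $F_{t_n}$, so the move is legal. Since
$Z_{t_n}\supseteq A_{n+1}\in F_{t_{n+1}}$, clause (c) gives
$t_n\subseteq t_{n+1}$. Hence $p_{t_0}\le p_{t_1}\le\cdots$, and
$\bigcap_nA_n\neq\varnothing$ by (F3). So $\mcI$ is precipitous.

\smallskip
\emph{Clause (1).} It suffices to show that for $s,t\in T$,
\[
t\subseteq s\;\Longrightarrow\;Z_s\subseteq Z_t
\;\Longrightarrow\;Z_s\subseteq^*Z_t
\;\Longrightarrow\;Z_s\subseteq_\mcI Z_t
\;\Longrightarrow\;t\subseteq s.
\]
Only the last implication needs an argument. If $t\not\subseteq s$, extend $s$
to some $r\in T$ incomparable with $t$. By (b) we may assume that $F_r$ decides
$Z_t$. By (c), $Z_s\in F_r$ and $Z_t\notin F_r$. So
$Z_s\smallsetminus Z_t\in F_r$, and this set is positive.

\smallskip
\emph{Clause (2).} By the above, a decreasing sequence in $D$ of length less
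than $\gamma$ corresponds to an increasing sequence in $T$. Its union $u$ has
length less than $\gamma$, as $\gamma$ is regular, and $Z_{u\cat0}$ is a lower
bound.

\smallskip
\emph{Clause (3).} Let $X$ be positive, say $X\in F_t$. We claim that
$Z_t\subseteq_\mcI X$. Otherwise $Z_t\smallsetminus X\in F_s$ for some
$s\in T$. Then $t\subseteq s$ by (c), so $F_s$ also contains $X$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
In (a), Player~II has a winning strategy in $\mcG^*_\omega$ under either
hypothesis. If some uniform normal ideal on $\kappa$ is $\kappa^+$-saturated,
it is precipitous by Solovay's theorem. If none is, then Theorem~\ref{t1}
applies with $\gamma=\omega$, because $2^\kappa=\kappa^+$. In (b) we have
$\gamma\le\kappa$ and no uniform normal ideal is $2^\kappa$-saturated, so
Theorem~\ref{t1} applies directly.
\end{proof}

\begin{remark}
The proof identifies the quotient. Since $D$ is a copy of $T$, forcing with
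$\ptm(\kappa)/\mcI$ is equivalent to forcing with
$\mathrm{Col}(\gamma,2^\kappa)$.
\end{remark}


\section{Open Problems}\label{s.open}

The first problem listed in \cite{FMZ} asks whether the hypotheses of the
theorem on dense trees are needed. Benhamou and Gitman \cite{BG} address the
hypothesis on saturated ideals. In our argument, $2^\kappa=\kappa^+$ serves only
to make Solovay's theorem and Theorem~\ref{t1} cover all cases between them. We
do not know what happens in the remaining case.

\begin{open}
Suppose Player~II has a winning strategy in $\mcG^*_\omega$, and $\kappa$
carries a uniform normal $2^\kappa$-saturated ideal but no uniform normal
$\kappa^+$-saturated ideal. Must $\kappa$ carry a uniform normal precipitous
ideal?
\end{open}

A positive answer would remove $2^\kappa=\kappa^+$ from the main result of
\cite{FMZ}.

\end{document}
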